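\documentclass[amsmath,amssymb,prd,nofootinbib]{revtex4}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Xb}{\bar X}
\newcommand{\Nb}{\bar N}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GeV}{\text{GeV}}

\begin{document}

\title{A Ten-Centered Domino Theory of Flavor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The domino mechanism of Graham and Rajendran generates the Yukawa couplings radiatively from one random vector and one random matrix. It gives the same hierarchy in all three charged sectors, and its spurions conserve CP. We show that a vector and a matrix can instead generate the ten-centered pattern favored by the data. The up-type Yukawas scale as $1,\epsilon^2,\epsilon^4$, the down-type and lepton Yukawas as $\epsilon,\epsilon^2,\epsilon^3$, and the CKM angles as $\epsilon$ and $\epsilon^2$, where $\epsilon$ is a loop factor. The CKM phase is of order one and the neutrinos are anarchic. We give a renormalizable SU(5) model in which no symmetry distinguishes the generations and the top Yukawa is a ratio of two one-loop masses. The scaling is derived to all orders and for any number of generations, and the leading coefficients are shown to be generically nonzero. In a solvable limit we compute them down to the first generation. An explicit point reproduces the nine charged fermion masses and the four CKM parameters at leading order, with Yukawa couplings of about 1.5 or less. Supersymmetry is not needed, and there is no conflict with the Higgs mass.
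\end{abstract}

\maketitle
\tableofcontents

\section{Flavor Philosophy}

The fermions of the Standard Model (SM) are not all equally hierarchical. Successive up-type quarks differ in mass by factors of 300 to 400, but successive down-type quarks differ by only 20 to 50. The angle $V_{cb}\approx0.04$ follows the milder hierarchy, and the neutrinos show little structure. In SU(5) these facts have a common description. If the three $10$'s carry factors $1,\epsilon,\epsilon^2$ and the $\bar5$'s are not distinguished from each other, then
\begin{equation}
y_t:y_c:y_u\sim1:\epsilon^2:\epsilon^4,\qquad
y_b:y_s:y_d\sim y_\tau:y_\mu:y_e\sim1:\epsilon:\epsilon^2,\qquad
V_{us}\sim V_{cb}\sim\epsilon,\quad V_{ub}\sim\epsilon^2,
\label{pattern}
\end{equation}
and the lepton mixing angles are large \cite{BabuBarr,HMW,HabaMurayama,BKS}. For $\epsilon\approx0.05$ the successive mass ratios and the angles come out right within a factor of about three, with two exceptions. The Cabibbo angle is larger by a factor of 4.5, and $y_e/y_\mu$ is smaller by a factor of 10. The ratio $y_b/y_t$ is also roughly $\epsilon$. Our aim is to derive this ``ten-centered'' pattern, including the size of $\epsilon$, from a weakly coupled theory that treats all generations alike.

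There are several known ways to obtain Eq.~\eqref{pattern}. One can choose a small parameter and a charge for each generation \cite{FN,HabaMurayama}, or assume hierarchical mixing with heavy $10$'s \cite{BabuBarr}. One can use the anomalous dimensions of a strongly coupled sector \cite{NS}, or multiply a long sequence of random matrices \cite{Gersdorff}. Recent constructions based on spurions of higher flavor spin \cite{GV} or on chains of vector-like fermions \cite{Chains} also take a small spurion as an input.

Radiative models compute the small parameter instead. Many of them distinguish the generations by a symmetry \cite{Barr,Weinberg,GT,MP}. Those that do not \cite{BKM,DF,GR,BSZ,AFH} are our closest predecessors, above all the domino theory of Graham and Rajendran \cite{GR}. That theory has just two flavor spurions, a vector and a matrix, and it places successive generations two loops apart in every sector. It therefore does not explain why the up sector is steeper. Its spurions can be made real, so the CKM phase must come from Planck suppressed operators. Its first generation masses were only estimated, and its Higgs mass of 140 to 154 GeV is now excluded. Later models with sfermion loops \cite{BSZ,AFH} are compatible with the Higgs mass, but they do not give the exponents in Eq.~\eqref{pattern}. To our knowledge no generation-blind radiative model does.

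We keep the two spurions of Ref.~\cite{GR} and change what they act on. They no longer generate the Higgs couplings directly. They generate the mixing of the light $10$'s with heavy ones, at a cost of one loop per generation. The heavy $10$'s also get their masses at one loop, so the largest mixing angle is of order one. An up-type Yukawa contains two mixing angles and a down-type Yukawa contains one, which gives Eq.~\eqref{pattern}.

Several ingredients are borrowed. The use of a single messenger to select a flavor direction goes back to Ref.~\cite{BKM}, and the staircase basis is that of Refs.~\cite{DF,GR}. Our one-loop masses have the scotogenic form of Ref.~\cite{Ma}. The observation that momentum dependence inside a loop can raise the rank of a mass matrix appears in Ref.~\cite{AFH}.

\section{General Domino Framework}
\label{general}

\subsection{The Model}

We allow any number $n$ of generations, and write $T_i$ and $F_i$ for the $10$'s and $\bar5$'s. We add $n$ singlet fermions $\psi_i$, one singlet fermion $\chi$, a scalar $10$ called $\phi$ with no vev, and a singlet scalar $\sigma$ with a vev. Apart from gauge interactions, $T_i$ and $\psi_i$ appear only in
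\begin{equation}
-\mathcal L\supset\lambda_{ij}\,T_i\psi_j\phi^\dagger+c_j\,\sigma\psi_j\chi+\text{h.c.},
\label{spurions}
\end{equation}
where the matrix $\lambda$ and the vector $c$ are arbitrary.

We also add $n$ vector-like tens $X_a,\Xb_a$ with an arbitrary Higgs coupling $y_{ab}X_aX_bH$. We require that the mass $X\Xb$ and the coupling $XFH^\dagger$ vanish at tree level. The remainder may be any weakly coupled renormalizable theory at a scale $M$, with any flavor structure.

Let $\epsilon$ stand for one loop, and label the generations $k=0,\dots,n-1$ starting from the heaviest. Our result is
\begin{equation}
\boxed{\;y^u_k\sim\epsilon^{2k},\qquad y^d_k\sim y^e_k\sim\epsilon^{k+1},\qquad|V_{kl}|\sim\epsilon^{|k-l|},\qquad\delta_{\rm CKM}\sim1.\;}
\label{result}
\end{equation}
In this section we show that no diagram, at any order, can spoil this scaling, provided the one-loop $X\Xb$ mass matrix is invertible. In Section \ref{models} we give a model in which that matrix is invertible and the leading coefficients are nonzero, except on a set of parameters of measure zero.

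\subsection{Hierarchical Masses}
\label{selection}

Let $\psi_0$ be the combination that couples to $\chi$, and let $T_0$ be the combination that couples to $\psi_0$. The field $T_0$ couples to one further combination orthogonal to $\psi_0$, which we call $\psi_1$. Continuing in this way is Golub--Kahan bidiagonalization \cite{GK}, and it turns Eq.~\eqref{spurions} into
\begin{equation}
-\mathcal L\supset w\,\chi\psi_0+\phi^\dagger\Big[\alpha_0T_0\psi_0+\sum_{k\ge1}\big(\beta_kT_{k-1}\psi_k+\alpha_kT_k\psi_k\big)\Big]+\text{h.c.}
\end{equation}
Here $w=|c|\langle\sigma\rangle$, and the couplings $\alpha_k,\beta_k$ are positive for generic $\lambda$. The fields form a chain,
\begin{equation}
\psi_0\overset{\alpha_0}{\longleftrightarrow}T_0\overset{\beta_1}{\longleftrightarrow}\psi_1\overset{\alpha_1}{\longleftrightarrow}T_1\overset{\beta_2}{\longleftrightarrow}\psi_2\overset{\alpha_2}{\longleftrightarrow}T_2\;\cdots
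\end{equation}

Pick any link. Give charge $+1$ to every $T$ and charge $-1$ to every $\psi$ on its right. In perturbation theory this U(1) is broken by that link alone. Each incoming $T_k$ therefore brings one factor of
\begin{equation}
\Omega_k=\alpha_0\,\beta_1\alpha_1\cdots\beta_k\alpha_k,
\end{equation}
which contains $2k+1$ vertices. A kinetic term $T_k^\dagger T_l$ with $k>l$ contains the factor $\Omega_k/\Omega_l$.

To turn vertices into loops, give a cubic vertex weight 1 and a quartic vertex weight 2. Masses, including those from vevs, have weight 0. A connected diagram with $N_{\rm ext}$ legs and $L$ loops has total weight $N_{\rm ext}-2+2L$. Every link has weight 1 because $\phi$ has no vev, and an external Higgs needs a vertex that is not a link. The operators generated at the scale $M$ therefore obey
\begin{equation}
\begin{array}{l|c|c}
\text{operator}&\text{minimal weight}&\text{minimal number of loops}\\ \hline
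T_k\Xb,\ \ T_k^\dagger X&2k+1&k+1\\
T_kXH,\ \ T_kFH^\dagger&2k+2&k+1\\
T_kT_lH&2k+2l+3&k+l+1\\
T_k^\dagger T_l&2|k-l|&|k-l|
\end{array}
\label{table}
\end{equation}
The chain acts as an accidental Froggatt--Nielsen symmetry, with one loop for each unit of charge.

Below $M$ the mass terms are $(T\,m+X\,M_X)\Xb$. Row $k$ of $m$ is $\OO(\epsilon^{k+1})$, and $M_X$ is $\OO(\epsilon)$. Integrating out the heavy states sets $X=T\,\Theta$, where
\begin{equation}
\Theta=-m\,M_X^{-1},\qquad\Theta_{ka}=\OO(\epsilon^k).
\end{equation}
Since SU(5) is broken, there is one such matrix for each of the components $Q,U,E$ of the $10$. Let $y_X$ and $y_T$ be the loop-induced coefficients of $XFH^\dagger$ and $TFH^\dagger$. At leading order
\begin{equation}
Y_u=\Theta_Q\,y\,\Theta_U^T,\qquad Y_d=\Theta_Q\,y_X^d+y_T^d,\qquad Y_e=\Theta_E\,y_X^e+y_T^e .
\label{Y}
\end{equation}
By Eq.~\eqref{table}, the operators $TTH$ and $TXH$ correct each entry of $Y_u$ only at relative order $\epsilon$. In particular, no diagram gives the up quark a mass before order $\epsilon^4$. The same U(1)'s constrain the running from $M$ down to $M_X$ and the threshold there. These effects give relative corrections $\OO(\epsilon\ln\epsilon)$.

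\subsection{Wave-function Renormalization}
\label{wave}

The kinetic matrix $Z$ of the light $10$'s includes the term $\Theta^*\Theta^T$ from $X$. Its diagonal entries are $1+\OO(\epsilon)$, except that $Z_{00}=1+s^2+\OO(\epsilon)$, where $s^2=\sum_a|\Theta_{0a}|^2$. Its off-diagonal entries are $\OO(\epsilon^{|k-l|})$.

We normalize the fields using the lower triangular Cholesky factor of $Z^{-1}$. This divides row 0 of each Yukawa matrix by $\sqrt{1+s^2}$, and adds to row $k$ an $\OO(\epsilon^{j-k})$ multiple of each lighter row $j>k$. The additions are of relative order $\epsilon^2$. The columns of $Y_u$ are treated in the same way. Hence
\begin{equation}
Y_u=\mathcal E\,C_u\,\mathcal E,\qquad Y_{d,e}=\mathcal E\,C_{d,e},\qquad\mathcal E=\diag(\epsilon_0,\epsilon_1,\dots),\qquad\epsilon_k=\OO(\epsilon^k),
\label{graded}
\end{equation}
with $C_u=\OO(1)$ and $C_{d,e}=\OO(\epsilon)$.

This argument also bears on Ref.~\cite{GR}, where CKM angles of order $\epsilon$ were attributed to kinetic mixing. There both Yukawa matrices have rows of relative size $1,\epsilon^2,\epsilon^4$ before normalization. The triangular normalization preserves these sizes, so $V_{us}$ and $V_{cb}$ are in fact $\OO(\epsilon^2)$. Kinetic mixing of the quark doublets is common to the two sectors and cancels from the CKM matrix.

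\subsection{Mixing Angles and CP Violation}

Write $C_u=L_uD_uU_u$ by Gaussian elimination, and $C_{d,e}=L_{d,e}D_{d,e}W_{d,e}$ by Gram--Schmidt orthogonalization of the rows. The $L$'s are unit lower triangular, $U_u$ is unit upper triangular, the $D$'s are diagonal and the $W$'s are unitary.

The product of the $j+1$ largest singular values of a matrix is the operator norm of its matrix of minors of order $j+1$. In Eq.~\eqref{graded} the minors built from rows $0,\dots,j$ dominate, and for $Y_u$ the same is true of the columns. Up to relative corrections $\OO(\epsilon^2)$, this gives
\begin{equation}
y^u_k=\epsilon_k^2\,|D_{u,k}|,\qquad y^{d}_k=\epsilon_kD_{d,k},\qquad y^{e}_k=\epsilon_kD_{e,k}.
\label{masses}
\end{equation}
The dominant minors also show that the $j+1$ heaviest left singular vectors span the first $j+1$ columns of $\mathcal EL$. So the left rotation is $\mathcal EL\mathcal E^{-1}$ with its columns orthonormalized, which does not change the leading entries below the diagonal. Combining the up and down rotations gives $V_{kl}^*=(\epsilon_k/\epsilon_l)\Lambda_{kl}$ for $k>l$, where $\Lambda=L_u^{-1}L_d$. For three generations,
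\begin{equation}
|V_{cb}|=\frac{\epsilon_1}{\epsilon_0}|\Lambda_{10}|,\qquad
|V_{us}|=\frac{\epsilon_2}{\epsilon_1}|\Lambda_{21}|,\qquad
|V_{ub}|=\frac{\epsilon_2}{\epsilon_0}|\Lambda_{20}|,\qquad
\delta_{\rm CKM}=\arg\frac{\Lambda_{20}}{\Lambda_{21}\Lambda_{10}}.
\label{ckm}
\end{equation}
The phase contains no power of $\epsilon$. Although $\lambda$ and $c$ can be made real, the couplings of $X$ and $F$ are complex and supply it at leading order.

It remains to show that the $D$'s do not vanish. This is a real condition. If the loops only renormalized external legs, $m$ would have rank one.

\section{Models}
\label{models}

\subsection{Minimal Model}

The fields are listed in Table \ref{charges}. There are $n$ copies of every fermion except $\chi$, and all copies have the same charges. The global symmetry $U(1)_H$ is broken by $\langle\sigma\rangle$, while $U(1)_D$ is exact. The adjoint $\Sigma$ breaks SU(5). As in Ref.~\cite{GR}, one Higgs doublet is tuned to be light.

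\begin{table}[h]
\begin{tabular}{|c|cccccccc|cccccc|}
\hline
&\multicolumn{8}{c|}{Weyl fermions}&\multicolumn{6}{c|}{scalars}\\
&$T_i$&$F_i$&$X_a$&$\Xb_a$&$\psi_i$&$N_b$&$\Nb_b$&$\chi$&$H$&$\Sigma$&$\sigma$&$\phi$&$\phi'$&$S$\\ \hline
SU(5)&10&$\bar5$&10&$\overline{10}$&1&1&1&1&5&24&1&10&10&5\\
$U(1)_H$&1&1&0&2&$-2$&0&$-1$&1&0&0&1&$-1$&0&0\\
$U(1)_D$&0&0&0&0&1&1&$-1$&$-1$&0&0&0&1&1&1\\ \hline
\end{tabular}
\caption{\label{charges}Field content and charges.}
\end{table}

The most general renormalizable fermion couplings are
\begin{equation}
-\mathcal L=\lambda\,T\psi\phi^\dagger+c\,\sigma\psi\chi+c'\sigma^\dagger N\chi+h\,\sigma N\Nb
+\kappa\,XN\phi'^\dagger+\bar\kappa\,\Xb\Nb\phi+\eta\,F\Nb S+y\,XXH+\text{h.c.}
\label{lag}
\end{equation}
All coefficients are arbitrary, and $y$ is normalized so that it contains $y_{ab}Q_aU_bH$. To check that nothing is missing, we list the other Yukawa couplings allowed by $SU(5)\times U(1)_D$, together with their $U(1)_H$ charges:
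\begin{equation}
\begin{array}{llll}
TTH,\ TXH,\ \Xb\Xb H^\dagger:&2,\ 1,\ 4\qquad&TFH^\dagger,\ XFH^\dagger,\ F\chi S:&2,\ 1,\ 2\\
T\psi\phi'^\dagger,\ TN\phi^\dagger,\ TN\phi'^\dagger:&-1,\ 2,\ 1\qquad&X\psi\phi^\dagger,\ X\psi\phi'^\dagger,\ XN\phi^\dagger:&-1,\ -2,\ 1\\
\Xb\chi\phi,\ \Xb\chi\phi',\ \Xb\Nb\phi':&2,\ 3,\ 1.&&
\end{array}
\label{forbidden}
\end{equation}
The remaining bilinears $T\Xb$, $X\Xb$ and $\psi\Nb$ have charges $3$, $2$ and $-3$, which a single $\sigma$ or $\Sigma$ cannot cancel. The conditions of Section \ref{general} are therefore met.

After $\sigma$ and $\Sigma$ get vevs, the scalar potential contains
\begin{equation}
V\supset B\,\phi'^\dagger\phi+(A\,\phi'+\tilde A\,\phi)\,S^\dagger H^\dagger+\text{h.c.}
\end{equation}
The scalar masses, $B$ and $A$ all receive renormalizable contributions from $\langle\Sigma\rangle$, so they differ among SM components. We assume that the potential gives $\phi$, $\phi'$ and $S$ no vev. Since $U(1)_D$ forbids $S$ to mix with $H$, there is no second doublet vev to tune away.

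\subsubsection{The Top Yukawa}

Choose a basis in which the singlet masses are $w\,\chi\psi_0+v_b\,\chi N_b+M_b\,N_b\Nb_b$, with all entries positive. Let $\MM$ be this mass matrix, with rows $(\psi_0,N_b)$ and columns $(\chi,\Nb_b)$. At Euclidean momentum $x=p^2$ the chirality-flipping propagator is $G=(x+\MM\MM^T)^{-1}\MM$. We have $\MM\MM^T=\diag(0,M_b^2)+zz^T$ with $z=(w,v_b)$. Inverting this rank-one update gives the $\psi_0\Nb_b$ entry
\begin{equation}
G_{\psi b}(x)=-\frac{w\,v_bM_b}{(x+M_b^2)\,\rho(x)},\qquad
\rho(x)=x+w^2+x\sum_a\frac{v_a^2}{x+M_a^2}>0 .
\label{G}
\end{equation}
The $N\Nb$ block, which we call $G_N$, is a positive definite matrix times $\diag(M_b)$.

Let $\Delta$ denote the tree-level scalar propagators. Then $\Delta_{\phi\phi}>0$ and $\Delta_{\phi'\phi}=-B/[(x+m_1^2)(x+m_2^2)]$, where $m_{1,2}$ are the $\phi$--$\phi'$ mass eigenvalues. Define
\begin{equation}
\II[f]=-\frac1{16\pi^2}\int_0^\infty x\,dx\,f(x).
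\end{equation}
One diagram, with a singlet fermion and a scalar $10$ in the loop, generates $M_X$. A diagram of the same form generates row 0 of $m$. The results are
\begin{equation}
M_X=\kappa\,K\,\bar\kappa^T,\quad K=\II[\Delta_{\phi'\phi}G_N],\qquad\qquad
m=\Omega\,J\,\bar\kappa^T,\quad J_{0b}=\II[\Delta_{\phi\phi}G_{\psi b}],
\end{equation}
where $\Omega=\diag(\Omega_k)$. Both integrals converge, as they must, since $U(1)_H$ forbids counterterms.

The propagator $\Delta_{\phi'\phi}$ has a fixed phase. So $K$ is $B$ times a positive definite matrix times $\diag(M_b)$, and it is invertible whenever $B\ne0$. Then
\begin{equation}
\Theta=-\Omega\,J\,K^{-1}\kappa^{-1}.
\label{Theta}
\end{equation}
The loop factor cancels in row 0, and the top Yukawa is $\OO(1)$.

\subsubsection{Up Masses}
\label{up}

The leading diagrams for row $k$ use each link in $\Omega_k$ once. They have a single fermion line,
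\begin{equation}
T_k\to\psi_k\to T_{k-1}\to\cdots\to T_0\to\psi_0\to\Nb\to\Xb .
\end{equation}
A scalar line joins each $\alpha$ vertex either to a $\beta$ vertex or to the final $\bar\kappa$ vertex. Pairings that are reducible on a $T$ line belong to the kinetic matrix of Section \ref{wave}.

For $k=1$ one pairing remains. It is the diagram for row 0 with a self-energy bubble on the singlet line. For $k=2$ three remain: a chain of two bubbles, one bubble nested inside another, and a crossed diagram. Each closed SU(5) index runs over the ten components of $T$, so these three have multiplicities 100, 10 and 1.

Consider first the chains of bubbles. The one-loop inverse propagator of $\psi$ is proportional to $1-\lambda^T\lambda\,P(x)$, with
\begin{equation}
P(x)=\frac1{16\pi^2}\sum_r\omega_r\int_0^1dz\,z\,\ln\frac{z\,m_r^2+z(1-z)x}{\mu^2}.
\end{equation}
The sum is over scalar mass eigenstates, weighted by their $\phi$ content $\omega_r\ge0$, with $\sum_r\omega_r=10$. The function $P$ is strictly increasing. Each bubble moves one step along the chain and supplies a factor of $P$. Using Eq.~\eqref{G},
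\begin{equation}
J_{kb}^{\rm chain}=\frac{w\,v_bM_b}{16\pi^2}\int_0^\infty d\nu(x)\,\frac{P(x)^k}{x+M_b^2},\qquad
d\nu=\frac{x\,\Delta_{\phi\phi}(x)}{\rho(x)}\,dx>0.
\label{J}
\end{equation}

Andr\'eief's identity \cite{Andreief} states that
\begin{equation}
\det\Big[\int f_k\,g_b\,d\nu\Big]=\int_{x_1<\dots<x_n}\det[f_k(x_i)]\,\det[g_b(x_i)]\,\prod_id\nu(x_i).
\end{equation}
Here the two determinants on the right are of Vandermonde and Cauchy type, so
\begin{equation}
\det J^{\rm chain}=\prod_b\frac{w\,v_bM_b}{16\pi^2}\,\prod_{a<b}(M_b^2-M_a^2)
\int_{x_1<\dots<x_n}\frac{\prod_{i<j}(x_j-x_i)\big(P(x_j)-P(x_i)\big)}{\prod_{i,b}(x_i+M_b^2)}\prod_id\nu(x_i).
\label{det}
\end{equation}
The integrand is positive. The determinant is thus nonzero for \emph{all} masses, provided the $M_b$ are distinct and the $v_b$ are nonzero. Physically, the flavor direction in the loop rotates with momentum, and different $N_b$ sample it at different momenta. Equation \eqref{J} is the complete leading result for $k=0$ and $k=1$.

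We must still exclude a cancellation against the other diagrams for $k\ge2$. The full $\det J$ is analytic in the parameters, so it is enough to show that it is nonzero somewhere. Work to first order in $v_b$, with $B=0$ and $\phi$ massless. Then $J_{kb}=v_b\,\mathcal F_k(M_b)$, with the same functions $\mathcal F_k$ for every $b$. We need these functions to be linearly independent.

For $M_b\ll w$, their leading logarithms follow from one-loop running between $w$ and $M_b$. In this range $N_b$ replaces $\psi_0$ at the head of the chain. With the minimal number of couplings, only the fermion wave functions and $m$ run. Holding $\lambda$ fixed and setting $t=\ln(w/\mu)/16\pi^2$, we have
\begin{equation}
\frac{dZ_\psi}{dt}=10\,\lambda^TZ_T^{-1}\lambda,\qquad
\frac{dZ_T}{dt}=\lambda Z_\psi^{-1}\lambda^T,\qquad
\frac{dm}{dt}\propto M_b\,\lambda Z_\psi^{-1}e_0 ,
\end{equation}
where $e_0$ is the unit vector at the head of the chain. The solution is $Z_\psi=(1+11t\,\lambda^T\lambda)^{10/11}$ and $Z_T=(1+11t\,\lambda\lambda^T)^{1/11}$. Therefore
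\begin{equation}
Z_\psi^{-1}=\sum_k\gamma_k\,(-10\,t\,\lambda^T\lambda)^k,\qquad
\gamma_k=\frac1{k!}\prod_{j=0}^{k-1}\Big(1+\frac{11j}{10}\Big)=1,\ 1,\ \frac{21}{20},\ \dots
\label{gamma}
\end{equation}
The $k$th term is the first to reach $T_k$. The sum of all diagrams thus has the leading logarithm of the bubble chain, multiplied by $\gamma_k>0$. It follows that $\mathcal F_k(M_b)\propto M_b\ln^{k+1}(w/M_b)$ as $M_b\to0$, and these functions are independent.

Hence $J$ is generically invertible for every $n$, and by Eq.~\eqref{Theta} so is $\Theta$. When $\Theta_Q=\Theta_U$, a suitable $y$ makes $C_u$ any symmetric matrix. By analyticity the $D_{u,k}$ are generically nonzero.

\subsubsection{Down and Lepton Masses}

The same diagrams generate $y_X$ and $y_T$. We replace $\Xb$ by $F$ and $\bar\kappa$ by $\eta$, and attach the Higgs to the scalar line that ends there. For $y_X$ this line becomes
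\begin{equation}
\Delta_{\phi'S}=-(A\,\Delta_{\phi'\phi'}+\tilde A\,\Delta_{\phi'\phi})\,\Delta_{SS},
\end{equation}
and similarly for $y_T$. Call the resulting integrals $K^f$ and $J^f$. For $f=d$ they involve the $Q$ components of $\phi,\phi'$ and the triplet in $S$. For $f=e$ they involve the $E$ components and the doublet. Before row 0 is normalized, Eq.~\eqref{Y} becomes
\begin{equation}
Y_f=\Omega\,\big(J^f-J\,K^{-1}K^f\big)\,\eta^T,\qquad K^f=\II[\Delta_{\phi'S}G_N].
\label{Yf}
\end{equation}

To see that the bracket is generically invertible, set $\tilde A=0$ and take $B$ small. Then $J^f$ and $K$ are both proportional to $B$, so the second term dominates. That term is invertible, because the positivity argument for $K$ applies also to $K^f$.

A suitable $\eta$ now makes $C_d$ any matrix. The entries of $\Lambda$ are therefore generically nonzero, with unconstrained phases. This completes the derivation of Eq.~\eqref{result}. The SU(5) breaking in the scalar sector changes the loop functions by $\OO(1)$ factors. It splits the down quarks from the leptons without changing any exponent.

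\subsubsection{Neutrino Masses}

Add singlets $\nu^c_i$ with $U(1)_H$ charge $-1$ and no $U(1)_D$ charge, so that $F\nu^cH$ is allowed. The theory has an accidental U(1) under which $(T,X,\phi,\phi')$, $\Xb$, $F$, $H$, $S$ and $\nu^c$ have charges $1,-1,-3,-2,3$ and $5$. Adding one tenth of this charge to $U(1)_H$ permits $\sigma\nu^c\nu^c$ and leaves Eqs.~\eqref{lag} and \eqref{forbidden} unchanged.

The result is an anarchic seesaw \cite{HMW}. The new couplings involve neither $T$ nor $\psi$, so they may be $\OO(1)$ without affecting Section \ref{general}.

\subsubsection{Planck Slop}

We estimate the effect of Planck suppressed operators that respect the symmetries. Let $\zeta=\langle\sigma\rangle/M_{\rm pl}$. The operator $\sigma^\dagger TXH$ acts like an anarchic contribution of size $\zeta$ to $\Theta$. The operator $\sigma^{\dagger3}T\Xb$ contributes $\zeta^2\langle\sigma\rangle/M_X$ to $\Theta$. The operators $\sigma^{\dagger2}TTH$ and $\sigma^{\dagger2}TFH^\dagger$ give Yukawa couplings of size $\zeta^2$.

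These effects reach first generation size at $\zeta\sim2\times10^{-3}$, or $\langle\sigma\rangle\sim5\times10^{15}\,\GeV$. The flavor scale can therefore lie close to the unification scale. Unlike in Ref.~\cite{GR}, no observable relies on these operators.

\subsection{Comparison}

Table \ref{compare} compares our exponents with those of earlier generation-blind models. Only the last row has the ten-centered form. The price is a larger set of heavy fields. We also lose two features of Ref.~\cite{GR}: the relation $m_\tau/m_b=3/2$, and the automatic gauge coupling unification of split supersymmetry. Unification requires extra split multiplets. We do not construct them here, but Section \ref{general} holds for any choice that preserves its assumptions.

\begin{table}[h]
\begin{tabular}{|l|c|c|l|}
\hline
Model&$t,c,u$&$b,s,d$ and $\tau,\mu,e$&Comment\\ \hline
Dobrescu, Fox \cite{DF}&$0,2,4$&$1,3,4$&not unified\\
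Graham, Rajendran \cite{GR}&$0,2,4$&$1,3,5$&CKM phase from Planck operators\\
Baumgart, Stolarski, Zorawski \cite{BSZ}&$0,1,2$&$0,1,2$&small $y_b$ is an input\\
This work&$0,2,4$&$1,2,3$&\\ \hline
\end{tabular}
\caption{\label{compare}Powers of the loop factor in the Yukawa eigenvalues.}
\end{table}

\section{Numerical Results}

We now set $n=3$ and choose a limit in which the integrals are elementary, so that every number can be checked by hand. First take $v_b=v$ and $B$ small at fixed ratio. Then take $\phi$ and the doublet in $S$ much lighter than the heavy singlets. The Yukawa matrices stay finite in this limit, and none of their hierarchies is proportional to the small ratios just introduced.

We give $\phi'$ and the triplet in $S$ mass $w$. We set $\tilde A=0$, take $B$ to be SU(5) symmetric, and take $\kappa$ proportional to the identity. The singlet masses are
\begin{equation}
M_b=(\tfrac14,\,1,\,4)\,w,\qquad\ell_b\equiv\ln(M_b^2/w^2)=(-\ell,0,\ell),\qquad\ell=\ln16 .
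\end{equation}

\subsection{The Size of the Hierarchy}

For a suitable choice of $\mu$, the bubble is $P=\hat\epsilon\,u$, where
\begin{equation}
u=\ln(x/w^2),\qquad\hat\epsilon=\frac{10}{32\pi^2}=0.0317 .
\end{equation}
The nested diagram contributes a quadratic polynomial in $u$. Its leading term supplies the factor $\gamma_2=21/20$. Its other terms add heavier rows to row 2. Such an addition multiplies all the $C$'s on the left by the same unit lower triangular matrix, and changes neither the $D$'s nor $\Lambda$. We neglect the crossed diagram, whose multiplicity is $1/100$ of the leading one.

In this limit $K$ is diagonal, and $J$ and $K$ contain the same weight $dx/[(x+w^2)(x+M_b^2)]$. Denoting averages with this weight by $\langle\cdot\rangle_b$, we find
\begin{equation}
\Theta_{kb}=-\frac{wv}{\kappa B}\,\Omega_k\,\gamma_k\,\hat\epsilon^{\,k}\langle u^k\rangle_b,\qquad
\langle e^{qu}\rangle_b=\frac{\pi q}{\sin\pi q}\,\frac{e^{q\ell_b}-1}{q\,\ell_b}.
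\end{equation}
Thus $\langle u\rangle_b=\ell_b/2$ and $\langle u^2\rangle_b=(\ell_b^2+\pi^2)/3$. Up to signs absorbed into the $T_k$, orthonormalizing the three rows gives the rows of
\begin{equation}
O=\begin{pmatrix}1/\sqrt3&1/\sqrt3&1/\sqrt3\\1/\sqrt2&0&-1/\sqrt2\\1/\sqrt6&-2/\sqrt6&1/\sqrt6\end{pmatrix}.
\end{equation}
With $s=\sqrt3\,\alpha_0wv/\kappa B$, the lengths of the orthogonalized rows are
\begin{equation}
\epsilon_0=\frac{s}{\sqrt{1+s^2}},\qquad
\epsilon_1=s\,\beta_1\alpha_1\frac{\hat\epsilon\,\ell}{\sqrt6},\qquad
\epsilon_2=s\,\beta_1\alpha_1\beta_2\alpha_2\,\frac{21}{20}\,\frac{\sqrt2}{9}\,(\hat\epsilon\,\ell)^2 .
\label{eps}
\end{equation}

If all five links, $\kappa$ and $wv/B$ are set to one, then
\begin{equation}
\epsilon_k=(0.87,\ 0.062,\ 0.0022),\qquad\text{while}\qquad(\sqrt{y_t},\sqrt{y_c},\sqrt{y_u})\approx(0.63,\ 0.036,\ 0.0017).
\end{equation}
The hierarchy has the observed size before any coupling is fitted. The ten components running in the bubble are what raise $1/16\pi^2$ to the required value.

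\subsection{Masses and Mixings}

In the same limit $J^f$ drops out of Eq.~\eqref{Yf}. The coefficient matrices are
\begin{equation}
C_u=O\,y\,O^T,\qquad C_f=\delta_f\,O\,\diag(k^f_b)\,\eta^T,\qquad\delta_f=\frac{\kappa A_f}{16\pi^2w}.
\end{equation}
The $k_b^f$ are the integrals $wM_b\int x\,dx/[(x+w^2)(x+m_S^2)(x+M_b^2)]$. With $r=M_b^2/w^2$,
\begin{equation}
k^d_b=\sqrt r\,\frac{r\ln r-r+1}{(r-1)^2}=(0.2174,\ 0.5,\ 0.5220),\qquad
k^e_b=\frac{\sqrt r\,\ln r}{r-1}=(0.7394,\ 1,\ 0.7394).
\end{equation}

We choose
\begin{equation}
\alpha_0=1,\quad\beta_1=\alpha_1=1.2,\quad\beta_2=\alpha_2=0.85,\quad\kappa=\frac{wv}{B}=1.5,\quad A_d=2w,\quad A_e=1.4\,w,
\end{equation}
and, with $\vartheta=1.14$,
\begin{equation}
O\,y\,O^T=\begin{pmatrix}0.53&0.22&0.75\,e^{i\vartheta}\\0.22&0.25&0.31\,e^{i\vartheta}\\0.75\,e^{i\vartheta}&0.31\,e^{i\vartheta}&0.49\,e^{2i\vartheta}\end{pmatrix},\qquad
\eta^T=\begin{pmatrix}0.97&1.51&0.30\\0.42&-1.10&-0.26\\0.40&0.42&0.125\end{pmatrix}.
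\end{equation}
Then $\epsilon_k=(0.866,\ 0.0894,\ 0.00229)$, $\delta_d=0.0190$, $\delta_e=0.0133$, and
\begin{equation}
\frac{C_d}{\delta_d}=\begin{pmatrix}0.364&-0.001&0.000\\0.001&0.077&0.000\\0.000&0.673&0.159\end{pmatrix},\qquad
\frac{C_e}{\delta_e}=\begin{pmatrix}0.827&0.189&0.031\\0.298&0.570&0.091\\0.071&1.481&0.341\end{pmatrix}.
\end{equation}
The triangular decompositions give
\begin{equation}
\begin{array}{lll}
|D_u|=(0.530,\ 0.159,\ 0.571),\quad&D_d=\delta_d\,(0.364,\ 0.0771,\ 0.160),\quad&D_e=\delta_e\,(0.849,\ 0.495,\ 0.103),\\[2pt]
\Lambda_{10}=-0.412,&\Lambda_{21}\approx8.73,&\Lambda_{20}\approx-1.42\,e^{i\vartheta}.
\end{array}
\end{equation}
Inserting these in Eqs.~\eqref{masses} and \eqref{ckm} gives Table \ref{fit}.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
&Leading order&Target\\ \hline
$y_t,\ y_c,\ y_u$&$0.40,\ \ 1.27\times10^{-3},\ \ 3.0\times10^{-6}$&$0.4,\ \ 1.3\times10^{-3},\ \ 3\times10^{-6}$\\
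$y_b,\ y_s,\ y_d$&$6.0\times10^{-3},\ \ 1.31\times10^{-4},\ \ 6.9\times10^{-6}$&$6\times10^{-3},\ \ 1.3\times10^{-4},\ \ 7\times10^{-6}$\\
$y_\tau,\ y_\mu,\ y_e$&$9.8\times10^{-3},\ \ 5.9\times10^{-4},\ \ 3.1\times10^{-6}$&$10^{-2},\ \ 6\times10^{-4},\ \ 3\times10^{-6}$\\
$|V_{us}|,\ |V_{cb}|,\ |V_{ub}|$&$0.224,\ \ 0.043,\ \ 0.0038$&$0.225,\ \ 0.042,\ \ 0.0037$\\
$\delta_{\rm CKM}$&$1.13$&$1.14$\\ \hline
\end{tabular}
\caption{\label{fit}The explicit point. The target Yukawas are the unification-scale values used in Ref.~\cite{GR}. The CKM targets are those quoted in Ref.~\cite{AHS}, with their small running neglected.}
\end{table}

This is a fit with more parameters than observables, and it shows only that order one couplings suffice. The largest eigenvalue of $\lambda^T\lambda$ is 3.8, so the largest bubble is $0.12$ per unit of $\ln p^2$. We expect higher loops to shift the required inputs by tens of percent. A heavier $\phi$ would flatten $P(x)$ and call for somewhat larger links. We have not evaluated that case.

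The point involves one numerical accident: the smallest singular value of $\eta$ is about $0.04$. This single accident accounts for both of the outliers noted below Eq.~\eqref{pattern}. It enlarges the Cabibbo angle, and together with the doublet-triplet splitting of $S$ it gives $y_\mu/y_s\approx4.5$ and $y_e/y_d\approx0.45$.

\section{Predictions}

The main prediction is Eq.~\eqref{result}, together with large lepton mixing. The model has three further consequences.

\subsection{Strong CP and the Axion}

Counting a $10$ as 3 and a $\bar5$ as 1, the mixed anomaly of $U(1)_H$ with SU(5) is $3\,[3(1+0+2)+1]=30$. The phase of $\sigma$ is therefore a QCD axion, as in Ref.~\cite{GR}, with $f_a=\sqrt2\,\langle\sigma\rangle/30$. The usual requirements apply. The symmetry must be of high quality, and it must remain broken during and after inflation to avoid domain walls.

\subsection{Massless Singlets}

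Six singlet fermions have $U(1)_D$ charge $+1$ and four have charge $-1$. Two Weyl fermions therefore remain exactly massless, and they cannot mix with the neutrinos. All heavy states with $U(1)_D$ charge can decay to them. If they were ever in equilibrium, they contribute up to $\Delta N_{\rm eff}\approx2\times0.047$. Otherwise they contribute less.

\subsection{Higgs Mass}

The Higgs quartic is a free parameter, since the mechanism does not use supersymmetry. The excluded prediction of Ref.~\cite{GR} does not arise.

\section{Conclusions}

One random vector and one random matrix are enough to generate the ten-centered pattern of flavor. They arrange the $10$'s along a chain, and each step along it costs one loop. When this chain controls the mixing with heavy $10$'s whose own masses are radiative, the top Yukawa is of order one and the up-type hierarchy is the square of the down-type and lepton hierarchies. The CKM angles follow the milder hierarchy, the CKM phase is unsuppressed, and the neutrinos can be anarchic with order one couplings.

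We have derived these exponents to all orders and for any number of generations, and shown that a renormalizable model attains them. The size of the hierarchy is calculable, Eq.~\eqref{eps}, and is close to the observed one for unit couplings. The order one coefficients remain free, and the model does not address the weak scale or gauge coupling unification. Because the selection rule depends only on Eq.~\eqref{spurions}, the rest of the heavy sector can be replaced, and a more constrained choice might fix some of those coefficients.

\end{document}
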